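\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb,amsmath,bm,geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\dH}{d_{\mathcal H}}
\newcommand{\Ll}{\mathcal{I}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\B}{{\bm B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{theoremRIP}{The Reverse Isoperimetric Inequality}
\numberwithin{equation}{section}

\title[Optimal stability of reverse isoperimetric inequalities]{Optimal stability of reverse isoperimetric inequalities: volume, Cheeger, and inradius}
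\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among intersections of balls of radius $1/\lambda$ in $\R^n$ with a given surface area, the intersection of two balls (the lens) has the least volume. We determine the order of stability in this inequality in every dimension. If the volume exceeds the minimum by a factor $1+\eps$, then the body is within Hausdorff distance $C_n\lambda^{-1}\eps^{\min\{1/2,\,2/n\}}$ of a lens, and the exponent cannot be increased. For $n=2$ this proves a conjecture of Drach and Tatarko, who obtained the exponent $1/4$. We also find the optimal exponents for the volume of the symmetric difference, for the reverse inradius inequality in $\R^n$, and for the reverse Cheeger inequality in the plane.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{convex body} in $\R^n$, $n\ge2$, we mean a compact convex set $K$ with interior points; $|K|$ is its volume and $|\partial K|$ its surface area. Once the extremal bodies of a geometric inequality are known, one asks how far an almost extremal body can be from them. For the classical isoperimetric inequality, with distance measured by the volume of the symmetric difference, the sharp answer is the square root of the deficit, as shown by Fusco, Maggi, and Pratelli \cite{FMP}.

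To bound volume from below in terms of surface area, one has to exclude flat bodies. Ball \cite{Bal} did so by passing to affine equivalence classes, and B\"or\"oczky and Hug \cite{BH1} proved that his inequality is stable. One can instead bound the curvature of the boundary. For an upper bound, the problem was solved by Chernov, Drach, and Tatarko \cite{CDT}. For a lower bound, Borisenko conjectured that the minimizer is a lens. This was proved in the plane by Borisenko and Drach \cite{BD14} (see also \cite{FKV}), in $\R^3$ by Drach and Tatarko \cite{DT1}, and in the other three-dimensional space forms by Drach, Solanes, and Tatarko \cite{DST}. Very recently Drach and Tatarko \cite{DT3} proved it in all dimensions.

Stability in this problem was studied in \cite{DT2}. There Drach and Tatarko obtained, in the plane, the exponent $1/4$ for the reverse isoperimetric and reverse Cheeger inequalities and the exponent $1/2$ for the reverse inradius inequality. They conjectured that the correct exponent in the first of these is $1/2$, and raised the question of higher dimensions. To our knowledge, no stability estimate was available for $n\ge3$. (Optimal stability for a different extremal problem in the same class of planar bodies was recently obtained by Fodor and Sagmeister \cite{FS}.)

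We prove the planar conjecture and find the optimal exponent in every dimension. It equals $1/2$ up to dimension four and $2/n$ from then on.

\subsection{Main results}
Let $\lambda>0$. A convex body is \emph{$\lambda$-convex} if it is an intersection of closed balls of radius $1/\lambda$. By Blaschke's rolling theorem, this agrees with the local definition in \cite{DT2}, and for $C^2$ boundaries it means that all principal curvatures are at least $\lambda$. A \emph{lens} is a body that is the intersection of two such balls, possibly equal. Given a $\lambda$-convex body $K$, let $L_0$ be a lens with $|\partial L_0|=|\partial K|$. Following \cite{DT2}, we consider the quotients
\[
\Ll(K):=\frac{|K|}{|L_0|},\qquad \Ch(K):=\frac{h(K)}{h(L_0)},\qquad \Rr(K):=\frac{r(K)}{r(L_0)},
\]
where $h(K)=\inf_{X\subset K}|\partial X|/|X|$ is the Cheeger constant and $r(K)$ is the inradius.

\begin{theoremRIP}[\cite{DT3}]
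Every $\lambda$-convex body $K\subset\R^n$ satisfies $\Ll(K)\ge1$, with equality only for lenses.
\end{theoremRIP}

We write $\dH$ for the Hausdorff distance and $\triangle$ for the symmetric difference.

\begin{MainTheorem}[Optimal stability in the reverse isoperimetric inequality]
\label{Thm:A}
For each $n\ge2$ there is a constant $C=C(n)$ with the following property. If $K\subset\R^n$ is $\lambda$-convex and $\Ll(K)\le1+\eps$, then some lens $L$ with the same inscribed ball as $K$ satisfies
\[
\dH(K,L)\le \frac C\lambda\,\eps^{\min\{1/2,\;2/n\}},\qquad \frac{|K\triangle L|}{|L|}\le C\,\eps^{1/2}.
\]
Neither exponent can be increased, even if $L$ is allowed to be an arbitrary lens.
\end{MainTheorem}

The two exponents in the minimum come from different bodies. The exponent $1/2$ is attained by balls of radius slightly less than $1/\lambda$, the example given in \cite{DT2} for $n=2$. The exponent $2/n$ is attained by a fixed lens with a small piece of its edge cut off.

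In the plane, $\Ch(K)\le1$ by \cite{DT2}. We strengthen this inequality, which gives its optimal stability.

\begin{MainTheorem}[Optimal stability in the reverse Cheeger inequality]
\label{Thm:B}
Every $\lambda$-convex body $K\subset\R^2$ satisfies
\[
\Ch(K)\le \Ll(K)^{-1/(2\pi)}.
\]
If $\Ch(K)\ge1-\eps$, then $\dH(K,L)\le C\lambda^{-1}\eps^{1/2}$ for some lens $L$, where $C$ is an absolute constant. The exponent $1/2$ cannot be increased.
\end{MainTheorem}

The reverse inradius inequality $\Rr(K)\ge1$ holds in all dimensions \cite{DT1}. Its optimal exponent in the plane turns out to be $2/3$.

\begin{MainTheorem}[Optimal stability in the reverse inradius inequality]
\label{Thm:C}
For each $n\ge2$ there is $C=C(n)$ such that, if $K\subset\R^n$ is $\lambda$-convex and $\Rr(K)\le1+\eps$, then
\[
\dH(K,L)\le\frac C\lambda\,\eps^{\min\{2/3,\;2/n\}}
\]
for some lens $L$. The exponent cannot be increased.
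\end{MainTheorem}

Theorem~\ref{Thm:A} is the worst case, over all inradii, of the following estimate.

\begin{MainTheorem}[Stability for a prescribed inradius]
\label{Thm:D}
Let $K\subset\R^n$ be $1$-convex with inradius $r<1$, and put $a=1-r$, $R=\sqrt{1-a^2}$. There is a lens $L$ with the same inscribed ball as $K$ such that $d:=\dH(K,L)/R$ satisfies $d\le a$ and
\begin{equation}
\label{Eq:Main}
\Ll(K)-1\ge c\,a\,d\,\min\Big\{1,\frac d{a^2}\Big\}^{\frac{n-2}2},\qquad
\Ll(K)-1\ge c\,a\,\frac{|K\triangle L|}{|L|},
\end{equation}
where $c=c(n)>0$. Up to constants depending on $n$, the first inequality is sharp for every $r\in(0,1)$ and every order of magnitude of $d\in(0,a]$.
\end{MainTheorem}

Thus the dependence on the Hausdorff distance is linear in the plane, as long as $r$ stays away from $0$ and $1$.

Two ingredients of the proof are borrowed. One is a comparison on concentric spheres (Lemma~\ref{Lem:Sph}), used for these problems in \cite{Bez,DT3}. The Voronoi argument behind it appears in Linhart's work on mean width \cite{Lin}, of which B\"or\"oczky and Hug \cite{BH2} gave a stability version. The other is the idea, from \cite{DT3}, of truncating a lens by a concentric ball and varying its inradius; Lemma~\ref{Lem:M} is a quantitative form of it with a Lagrange multiplier. These tools bound the part of each sphere that $K$ loses in comparison with the lens, but only on average, and with a weight that vanishes at the edge of the lens. The main new step is Lemma~\ref{Lem:Concave}, which carries this bound up to the edge with no loss.

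In Section~\ref{Sec:A} we state a key estimate, Theorem~\ref{Thm:Key}, deduce Theorems~\ref{Thm:A} and~\ref{Thm:D} from it, and give the examples. Theorems~\ref{Thm:B} and~\ref{Thm:C} follow in Sections~\ref{Sec:B} and~\ref{Sec:C}. The key estimate is proved in Section~\ref{Sec:Key}. We do not treat the spherical and hyperbolic inequalities of \cite{DT3}, or the Cheeger constant for $n\ge3$.

\section{Proof of Theorems~\ref{Thm:A} and~\ref{Thm:D} assuming the key estimate}
\label{Sec:A}

By scaling, we take $\lambda=1$ from now on. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Let $m=n-1$, let $\B$ be the closed unit ball, let $\omega_k$ be the volume of the unit $k$-ball, and let $\sigma$ be the uniform probability measure on $\Sp$. Put
\[
s(\tau):=\sigma\{u:|u_n|\le\tau\}.
\]
On $[0,1)$ we have $s'(\tau)=c_n(1-\tau^2)^{(n-3)/2}$ with a constant $c_n>0$, and $s(\tau)\asymp\tau$.

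\subsection{The basic construction and preliminaries}
For $r\in(0,1)$ put $a=1-r$ and $R=\sqrt{1-a^2}$, so that $r\le R^2\le2r$. The lens $L_r:=(\B+ae_n)\cap(\B-ae_n)$ has inradius $r$ and circumradius $R$. Slicing it orthogonally to $e_n$ gives
\begin{equation}
\label{Eq:Lens}
\frac{d|L_r|}{dr}=2\omega_mR^m,\quad \frac{d|\partial L_r|}{dr}=2m\omega_mR^{m-2},\quad |L_r|\asymp R^{n+1},\quad|\partial L_r|\asymp R^m.
\end{equation}
We parametrize the distance $t>0$ to the origin by a variable $\tau\in\R$:
\[
\tau(t)=\frac{R^2-t^2}{2at},\qquad t(\tau)=\sqrt{R^2+a^2\tau^2}-a\tau .
\]
Then $t(0)=R$ and $t(1)=r$. We also set
\[
q(t):=\frac{R^2+t^2}2,\qquad k(\tau):=\frac a{2t(\tau)}=\frac a{2R^2}\Big(\sqrt{R^2+a^2\tau^2}+a\tau\Big).
\]
The function $k$ is increasing, and $-t'(\tau)=at^2/q$. In particular,
\begin{equation}
\label{Eq:t}
0<-t'\le a\ \text{ for }\tau\ge0;\qquad \frac R2\le t\le R\ \text{ and }\ -t'\ge\frac a4\ \text{ for }0\le\tau\le \frac R2.
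\end{equation}

Let $K$ be a $1$-convex body other than a unit ball (which is a lens). Translate it so that its inscribed ball is $r\B$; then $r<1$. Let $W=\{w:K\subset\B-aw\}$. Since $r\B\subset K$, we have $W\subset\B$. For $u\in\Sp$ define $p(u)$ by $t(p(u))\,u\in\partial K$. Expanding the inequality $|tu+aw|^2\le1$, we get
\begin{equation}
\label{Eq:Member}
p(u)\le\tau\iff \ip uw\le\tau+k(\tau)(1-|w|^2)\ \text{ for all }w\in W.
\end{equation}
As $k$ is increasing, it follows that $|p(u)-p(v)|\le|u-v|$. For $L_r$ the corresponding function is $|u_n|$.

If $v\in\Sp$ and $rv\in\partial K$, then the supporting unit ball at $rv$ is $\B-av$. So $v\in W$ and $p(u)\ge\ip uv$. The origin lies in the convex hull of these contact directions, because $r\B$ is a largest ball in $K$. By Carath\'eodory's theorem, we can fix at most $n+1$ of them, $v_i$, and weights $\alpha_i>0$ with
\begin{equation}
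\label{Eq:Contact}
\sum_i\alpha_i=1,\qquad\sum_i\alpha_iv_i=0,\qquad p(u)\ge\max_i\ip u{v_i}\ge0 .
\end{equation}
Hence $0\le p\le1$ and $K\subset R\B$. The function
\[
D(\tau):=s(\tau)-\sigma\{p\le\tau\},\qquad0\le\tau\le1,
\]
is the fraction of the sphere of radius $t(\tau)$ covered by $L_r$ minus the fraction covered by $K$.

\begin{lemma}[Spherical comparison; see \cite{Bez,DT3}]
\label{Lem:Sph}
$D\ge0$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Contact}, the Voronoi cell of $v_i$ in $\Sp$ is a union of geodesic arcs of length at most $\pi/2$ issuing from $v_i$. In polar coordinates, the share of such an arc on which $\ip u{v_i}\le\tau$ is largest when the length is $\pi/2$, and then it equals $s(\tau)$. Summing over the cells gives $\sigma\{\max_i\ip u{v_i}\le\tau\}\le s(\tau)$.
\end{proof}

Thus $d\mm:=n\omega_nt^mD(\tau(t))\,dt$ is a non-negative measure on $[r,R]$. For every bounded measurable function $g$ of $t=|x|$,
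\begin{equation}
\label{Eq:m}
\int_{L_r}g-\int_Kg=\int g\,d\mm,\qquad\text{and}\qquad \mm\{\tau\in J\}\asymp aR^m\int_JD\ \text{ for intervals }J\subset[0,R/2],
\end{equation}
the second relation by \eqref{Eq:t}. In particular $|K|\le|L_r|$. Note that $R-r\le aR$, since $rR\le r$. So every lens $L$ with inscribed ball $r\B$ satisfies
\begin{equation}
\label{Eq:Trivial}
\dH(K,L)\le aR,\qquad|K\triangle L|\lesssim aR^{n+1}.
\end{equation}
For the second bound, use $K\triangle L\subset R\B\sm r\B$ if $a\le1/2$, and $|K\triangle L|\le2|L|$ otherwise.

Let $\nu$ be the outer unit normal at a regular point $x\in\partial K$. Put $\ell:=\ip x\nu$ and
\[
\kappa:=\ell-q(|x|)=\tfrac12\big(a^2-|x-\nu|^2\big).
\]
The ball $\B+x-\nu$ contains $r\B$, so $0\le\kappa\le a^2/2$; this is a form of the radial angle comparison in \cite{BD13}. On $\partial L_r$ the corresponding function vanishes. Define
\[
f:=\dv\frac x{q(|x|)}=\frac{n-2}q+\frac{R^2}{q^2}.
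\]
As a function of $t\in[0,R]$, it is strictly decreasing. Since $R^2/2\le q\le R^2$,
\begin{equation}
\label{Eq:f}
f(t)-\frac m{R^2}\asymp\frac{R^2-t^2}{R^4}.
\end{equation}
The divergence theorem and \eqref{Eq:m} give
\begin{equation}
\label{Eq:Id}
\int_Kf=|\partial K|+\int_{\partial K}\frac\kappa q,\qquad\quad|\partial L_r|-|\partial K|=\int_{\partial K}\frac\kappa q+\int f\,d\mm .
\end{equation}
Write $L_0=L_{r_0}$ for the lens with $|\partial L_0|=|\partial K|$, and $R_0$ for its circumradius. By \eqref{Eq:Id}, $r_0\le r$ and $R_0\le R$.

We can now state the key estimate. It is proved in Section~\ref{Sec:Key}.

\begin{theorem}[Key estimate]
\label{Thm:Key}
Suppose that $\partial K$ is $C^2$ and that, for some $\delta\ge0$,
\begin{equation}
\label{Eq:Hyp}
\int_{\partial K}\kappa\le\delta R^{n+1},\qquad\int_{R/8}^{R/4}D\le\frac{\delta R^2}{a^2}.
\end{equation}
Then there is a lens $L$ with inscribed ball $r\B$ such that, with $d=\dH(K,L)/R$,
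\begin{enumerate}
\item[(i)] $D(\tau)\lesssim\delta R/a^2$ for all $\tau\in[0,R/8]$;
\item[(ii)] $a\,d\min\{1,d/a^2\}^{(n-2)/2}\lesssim\delta$;
\item[(iii)] if $d\ge a^2$, then $(Rd/a)^2\lesssim\int_0^{R/8}D$;
\item[(iv)] $|K\sm L|\lesssim\delta R^{n+1}/a$.
\end{enumerate}
\end{theorem}

The smoothness assumption does no harm in the applications. A $1$-convex body is a Minkowski summand of $\B$ \cite[Section 3.2]{Sch}. Average its rotations against a smooth approximate identity on $SO(n)$, and take a Minkowski convex combination with $\B$ of small weight. This produces smooth $1$-convex bodies converging to $K$. The quantities $r$, $\Ll$, $\Rr$ are continuous, and the associated lenses converge along a subsequence. So it suffices to prove the estimates in Theorems~\ref{Thm:A}, \ref{Thm:C}, and~\ref{Thm:D} for smooth bodies.

\subsection{Truncated lenses}
Fix $r_0$ and put $\mu=m/R_0^2$. For $r\in[r_0,1)$ define
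\[
M(r):=\int_{L_r}(f-\mu)_+,\qquad y:=\frac{R^2}{R_0^2}-1,
\]
where $f$ and $R$ are those associated with $r$. By \eqref{Eq:f} and \eqref{Eq:Id}, $M(r_0)=|\partial L_0|-\mu|L_0|$.

\begin{lemma}
\label{Lem:M}
$M(r_0)-M(r)\gtrsim R_0^m\min\{1,y\}^2$.
\end{lemma}

\begin{proof}
The function $M$ is locally Lipschitz. Let $r>r_0$ and $M(r)>0$, so that $f(\varrho)=\mu$ for a unique $\varrho\in(0,R)$. The set $\Gamma=\partial L_r\cap\varrho\B$ is empty or consists of two spherical caps. Let $b$ be the radius of their bases, with $b=0$ if $\Gamma$ is empty. As $r$ grows, the caps move outward with normal speed $z=|\nu_n|$. Hence, for almost every such $r$,
\[
M'(r)=\int_{L_r\cap\varrho\B}\partial_rf+\int_\Gamma(f-\mu)z .
\]
Since $\partial_rq=a$, we have $\partial_rf=-\dv(ax/q^2)$. Since $\ell=q$ on $\Gamma$, the divergence theorem gives
\[
\int_{L_r\cap\varrho\B}\partial_rf=-\int_\Gamma\frac aq-Z,\qquad Z:=\frac{n\omega_n\,a\,\varrho^n\,s(\tau(\varrho))}{q(\varrho)^2}.
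\]
On $\Gamma$ we have $q=1-az$, $\Delta_\Gamma z=-mz$, and $|\nabla z|^2=1-z^2$. Therefore
\[
-\dv_\Gamma\frac{\nabla z}q=\frac{mz}q-\frac{a(1-z^2)}{q^2}=fz-\frac aq .
\]
Integrating, we get $\int_\Gamma(fz-a/q)=2m\omega_mb^m/q(\varrho)$. Also $\int_\Gamma z=2\omega_mb^m$. Altogether,
\[
M'(r)=2\omega_mb^m\Big(\frac m{q(\varrho)}-f(\varrho)\Big)-Z\le-Z,
\]
because $m/q-f=(q-R^2)/q^2\le0$. In particular, $M$ is non-increasing.

Now let $y$ be smaller than a suitable constant depending on $n$. Since $\mu-m/R^2=my/R^2$, relation \eqref{Eq:f} shows that $\varrho$ exists, that $R^2-\varrho^2\asymp yR^2$, and that $\varrho\ge R/2$. So $\tau(\varrho)\gtrsim yR$ and $Z\gtrsim ayR^{n-3}$. As $dy/dr=2a/R_0^2$ and $R\asymp R_0$, we obtain $-dM/dy\gtrsim R_0^my$. Integration and the monotonicity of $M$ finish the proof.
\end{proof}

\subsection{Proof of the estimates in Theorems~\ref{Thm:A} and~\ref{Thm:D}}
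Let $K$ be smooth and put $\eps=\Ll(K)-1$. By \eqref{Eq:Id} and \eqref{Eq:m},
\[
|\partial K|-\mu|K|\le\int_K(f-\mu)_+-\int_{\partial K}\frac\kappa q=M(r)-\int(f-\mu)_+\,d\mm-\int_{\partial K}\frac\kappa q .
\]
The left-hand side equals $M(r_0)-\eps\mu|L_0|$, and $\mu|L_0|\asymp R_0^m$. So Lemma~\ref{Lem:M} yields
\begin{equation}
\label{Eq:Deficit}
R_0^m\min\{1,y\}^2+\int(f-\mu)_+\,d\mm+\int_{\partial K}\frac\kappa q\lesssim\eps R_0^m\le\eps R^m .
\end{equation}

Let $c_0=c_0(n)>0$ be small. If $\eps\ge c_0a^2$, then \eqref{Eq:Main} follows from \eqref{Eq:Trivial}. Assume $\eps<c_0a^2$. Then $y\lesssim\sqrt{c_0}\,a$ by \eqref{Eq:Deficit}. If $\tau(t)\ge R/8$, then $R^2-t^2\ge aR^2/8$ by \eqref{Eq:t}. For such $t$, and for $c_0$ small enough, \eqref{Eq:f} gives
\[
f(t)-\mu=f(t)-\frac m{R^2}-\frac{my}{R^2}\gtrsim\frac a{R^2}.
\]
Hence \eqref{Eq:Deficit} implies
\begin{equation}
\label{Eq:Inner}
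\int_{\partial K}\kappa\lesssim\eps R^{n+1},\qquad\mm\{\tau\ge R/8\}\lesssim\frac{\eps R^{n+1}}a .
\end{equation}
By \eqref{Eq:m}, the hypothesis \eqref{Eq:Hyp} holds with $\delta\lesssim\eps$. Let $L$ be the lens from Theorem~\ref{Thm:Key}. Part (ii) is the first inequality in \eqref{Eq:Main}, and $d\le a$ by \eqref{Eq:Trivial}. Part (i), together with \eqref{Eq:m} and \eqref{Eq:Inner}, gives $|L|-|K|=\mm([r,R])\lesssim\eps R^{n+1}/a$. By part (iv),
\[
|K\triangle L|=|L|-|K|+2|K\sm L|\lesssim\eps|L|/a .
\]
This proves \eqref{Eq:Main}.

We turn to Theorem~\ref{Thm:A}. If $d\le a^2$, then
\begin{equation}
\label{Eq:Small}
a\,d\min\{1,d/a^2\}^{(n-2)/2}=a^{3-n}d^{n/2}\ge d^{\max\{3,n\}/2},
\end{equation}
where for $n=2$ we used $a\ge\sqrt d$. If $d\ge a^2$, then the left-hand side is $ad\ge d^2$. In both cases $\eps\gtrsim d^{\max\{2,n/2\}}$, and $\dH(K,L)\le d$. Finally, $|K\triangle L|/|L|\lesssim\min\{a,\eps/a\}\le\sqrt\eps$ by \eqref{Eq:Trivial} and \eqref{Eq:Main}.

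\subsection{Optimality of the exponents}
\label{SSec:Optimal}
Put
\[
\mathcal E:=\int_{\partial K}\frac\kappa q+\int\Big(f-\frac m{R^2}\Big)d\mm .
\]
By \eqref{Eq:Lens}, $|L_r|-|L_0|\le\frac{R^2}m(|\partial L_r|-|\partial L_0|)$. Together with \eqref{Eq:Id}, this gives
\begin{equation}
\label{Eq:Upper}
|\partial L_r|-|\partial K|=\mathcal E+\frac m{R^2}\,\mm([r,R]),\qquad|K|-|L_0|\le\frac{R^2}m\,\mathcal E .
\end{equation}

\smallskip
\noindent\textbf{Balls.} Let $K=(1-a)\B$ with $a$ small. Then $\kappa=0$, $\mm([r,R])\lesssim a$, and $f-m/R^2\lesssim a$ on $[r,R]$. So $\Ll(K)-1\lesssim a^2$.

We claim that $|K\triangle L'|\gtrsim a$ for every lens $L'$. Both bodies are centrally symmetric, so by the Brunn--Minkowski inequality we may assume that they are concentric, say $L'=L_{1-a'}$. If $a'\le a/2$, then $L'\supset(1-a/2)\B$. If $a'\ge1/2$, then $|K|-|L'|\gtrsim1$. In the remaining case, by \eqref{Eq:t}, the radial function of $L'$ decreases at rate at least $a'/4\ge a/8$ as $|u_n|$ runs over $[0,2/5]$. So it differs from the constant $1-a$ by $\gtrsim a$ on a set of measure $\gtrsim1$. The claim follows in all three cases.

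By Steiner's formula, also $\dH(K,L')\gtrsim|K\triangle L'|\gtrsim a$. Hence neither exponent in Theorem~\ref{Thm:A} can exceed $1/2$.

\smallskip
\noindent\textbf{Cut lenses.} Let $r\in(0,1)$ and $0<\beta\le R/50$. Put
\[
K=L_r\cap(\B-aw),\qquad w=\frac{1-t(\beta)}a\,e_1,\qquad A=1-|w|^2 .
\]
The third ball contains $t(\beta)\B$ and touches it at $t(\beta)e_1$. Thus $K$ has inscribed ball $r\B$, and $|w|=\beta+k(\beta)A$. Also $K\supset\frac12L_r$, so $R_0\asymp R$. Moreover,
\[
|w|\ge\frac{1-R}a\ge\frac a2,\qquad A\le2(1-|w|)\le\frac{2(R-r)}a\le2R,\qquad k(\beta)-k(0)\le\frac{a^2\beta}{R^2}.
\]
Let $E=\{u:p(u)>|u_n|\}$ be the set of directions affected by the cut. For $u\in E$ we have $|u_n|\le\beta$ and $|w|u_1>k(0)A$. Hence
\[
1-u_1\le\frac{\beta+(k(\beta)-k(0))A}{|w|}\le\frac{6\beta}{aR},\qquad\text{and so}\qquad\sigma(E)\lesssim\beta\min\Big\{1,\frac\beta{aR}\Big\}^{\frac{n-2}2}.
\]
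The function $\kappa$ vanishes outside the directions in $E$. The area element of $\partial K$ is $n\omega_nt^n\ell^{-1}d\sigma$, and $\kappa/\ell\le\min\{1,a^2/R^2\}\le2a^2$. Therefore $\int_{\partial K}\kappa/q\lesssim a^2R^{n-2}\sigma(E)$. On $L_r\sm K$ we have $f-m/R^2\lesssim a\beta/R^3$, and $|L_r\sm K|\lesssim a\beta R^m\sigma(E)$. So $\mathcal E\lesssim a^2R^{n-2}\sigma(E)$, and \eqref{Eq:Upper} gives
\begin{equation}
\label{Eq:Cut}
\Ll(K)-1\lesssim\frac{a^2\beta}R\min\Big\{1,\frac\beta{aR}\Big\}^{\frac{n-2}2},\qquad|\partial L_r|-|\partial K|\lesssim(a^2+a\beta/R)R^{n-2}\sigma(E).
\end{equation}

Next we bound the distance to lenses from below. Let $h_K$ be the support function of $K$, let $L'$ be a lens with center $x_0$, and let $\eta=\dH(K,L')$. By the symmetry of $L'$,
\begin{equation}
\label{Eq:Sym}
|h_K(u)-h_K(-u)-2\ip{x_0}u|\le2\eta\qquad\text{for all }u\in\Sp .
\end{equation}
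We have $h_K(-e_1)-h_K(e_1)=R-t(\beta)\asymp a\beta$. So $\eta\gtrsim a\beta$ if $x_0=0$, while $\dH(K,L_r)\le a\beta$. Thus the least possible value of $d$ in Theorem~\ref{Thm:D} is $\asymp a\beta/R$, and \eqref{Eq:Cut} proves the sharpness claimed there.

Now let $a\le1/2$ and let $x_0$ be arbitrary. Put $u_\pm=(e_1\pm e_n)/\sqrt2$. The support points of $L_r$ in the directions $\pm u_+$ and $\pm u_-$ have $|x_n|/|x|\ge1/\sqrt2-1/2>\beta$, so they belong to $K$. By \eqref{Eq:Sym}, $|\ip{x_0}{u_\pm}|\le\eta$, whence $|\ip{x_0}{e_1}|\le\sqrt2\eta$. Applying \eqref{Eq:Sym} with $u=e_1$, we conclude that
\begin{equation}
\label{Eq:Far}
\dH(K,L')\gtrsim a\beta\qquad\text{for every lens }L',\text{ provided }a\le1/2 .
\end{equation}
For $a=1/2$ and $\beta\to0$, we have $\Ll(K)-1\lesssim\beta^{n/2}$, while the distance to every lens is $\gtrsim\beta$. So the Hausdorff exponent cannot exceed $2/n$. This completes the proof of Theorems~\ref{Thm:A} and~\ref{Thm:D}.

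\section{Proof of Theorem~\ref{Thm:B} assuming Theorem~\ref{Thm:A}}
\label{Sec:B}

Let $n=2$. For a convex body $\Omega$, let $\Omega^t=\{x:x+t\B\subset\Omega\}$ be its inner parallel set. Recall that $\frac d{dt}|\Omega^t|=-|\partial\Omega^t|$ for $0<t<r(\Omega)$. As in \cite{DT2}, we rely on the following result of Kawohl and Lachand-Robert.

\begin{theorem}[\cite{KLR}]
\label{Thm:KLR}
For a convex body $\Omega\subset\R^2$, the number $1/h(\Omega)$ is the unique positive solution of $|\Omega^t|=\pi t^2$.
\end{theorem}

We compare $K$ with the lens $\Lambda=L_{r_1}$ of the same \emph{area}. Here $r_0\le r_1\le r(K)$, since $|L_0|\le|K|\le|L_{r(K)}|$. For $t<r_1$, the body $K^t$ is $(1-t)^{-1}$-convex, and $\Lambda^t$ is a lens with the same parameter. By the reverse isoperimetric inequality, $|K^t|\le|\Lambda^t|$ implies $|\partial K^t|\le|\partial\Lambda^t|$. So the function $|K^t|-|\Lambda^t|$ vanishes at $0$ and has non-negative derivative wherever it is negative. It is therefore non-negative on $[0,r_1]$, and Theorem~\ref{Thm:KLR} gives $h(K)\le h(\Lambda)$.

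It remains to compare two lenses. Put $T(r)=1/h(L_r)$, so that $T<r$. Let $\rho$ be the circumradius of the lens $L_r^T$. Then $\pi T^2=|L_r^T|\le\pi\rho^2$, so $T\le\rho$. Also $|\partial L_r^T|\le2\pi\rho$, and $\partial_r|L_r^t|=4\rho$ at $t=T$. Implicit differentiation gives
\[
T'(r)=\frac{4\rho}{|\partial L_r^T|+2\pi T}\ge\frac1\pi,\qquad\text{hence}\qquad(\log T)'\ge\frac1{\pi r}.
\]
On the other hand, $L_r$ contains a rhombus of area $2rR$, so $(\log|L_r|)'=4R/|L_r|\le2/r$. Integrating from $r_0$ to $r_1$, we obtain
\[
\Ch(K)\le\frac{T(r_0)}{T(r_1)}\le\Big(\frac{|L_0|}{|\Lambda|}\Big)^{1/(2\pi)}=\Ll(K)^{-1/(2\pi)}.
\]

If $\Ch(K)\ge1-\eps$ with $\eps\le1/2$, then $\Ll(K)-1\lesssim\eps$, and Theorem~\ref{Thm:A} applies. For $\eps>1/2$ the estimate follows from \eqref{Eq:Trivial}.

For the disk $K=(1-a)\B$ we have $h(K)=|\partial K|/|K|$, while $h(L_0)\le|\partial L_0|/|L_0|$. So $1-\Ch(K)\le1-1/\Ll(K)\lesssim a^2$. By Subsection~\ref{SSec:Optimal}, the distance from $K$ to every lens is $\gtrsim a$. Hence the exponent $1/2$ is optimal.

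\section{Proof of Theorem~\ref{Thm:C} assuming the key estimate}
\label{Sec:C}

Let $K$ be smooth and put $\eps=\Rr(K)-1$. By \eqref{Eq:Trivial}, we may assume $\eps\le1$. Then $R_0\asymp R$, and \eqref{Eq:Lens} gives
\begin{equation}
\label{Eq:RS}
|\partial L_r|-|\partial K|\asymp(r-r_0)R^{m-2}\asymp\eps R^m .
\end{equation}
Since $q\le R^2$ and $f\ge m/R^2$, it follows from \eqref{Eq:Id} and \eqref{Eq:m} that
\[
\int_{\partial K}\kappa\lesssim\eps R^{n+1},\qquad\int_0^{R/2}D\lesssim\frac{\eps R^2}a .
\]
Thus Theorem~\ref{Thm:Key} applies with $\delta\lesssim\eps$. If $d\le a^2$, then part (ii) and \eqref{Eq:Small} give $\eps\gtrsim d^{\max\{3,n\}/2}$. If $d\ge a^2$, then part (iii) gives $\eps\gtrsim d^2/a\ge d^{3/2}$. In both cases $\dH(K,L)\le d\lesssim\eps^{\min\{2/3,2/n\}}$.

For optimality, consider the cut lenses with $a\le1/2$. By \eqref{Eq:RS} and \eqref{Eq:Cut},
\[
\Rr(K)-1\lesssim(a^2+a\beta)\,\beta\min\{1,\beta/a\}^{(n-2)/2}.
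\]
By \eqref{Eq:Far}, the distance from $K$ to every lens is $\gtrsim a\beta$. Taking $a=1/2$ and $\beta\to0$ shows that the exponent is at most $2/n$. Taking $\beta=a/100$ and $a\to0$ gives $\Rr(K)-1\lesssim a^3$ and distance $\gtrsim a^2$, so the exponent is at most $2/3$.

\section{Proof of the key estimate}
\label{Sec:Key}

\subsection{Passing to the edge}
We show that $D$ is concave as a function of $s$, up to an error controlled by $\kappa$.

\begin{lemma}
\label{Lem:Concave}
Let $\partial K$ be $C^2$. If $0\le\tau_1<\tau_2$ and $\tau_2\in[R/8,R/4]$, then
\[
D(\tau_1)\lesssim D(\tau_2)+\frac1{a^2R^n}\int_{\partial K}\kappa .
\]
\end{lemma}

\begin{proof}
Let $\Psi\ge0$ be a Lipschitz, piecewise $C^1$ function of $t=|x|$. The tangential divergence of the field $\Psi x$ on $\partial K$ is $m\Psi+(t^2-\ell^2)\Psi'/t$. At the corners of $\Psi$ any value of $\Psi'$ may be used, because $t^2-\ell^2$ vanishes almost everywhere on each level set of $t$. The sum $H$ of the principal curvatures is at least $m$, so
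\[
\int_{\partial K}\Big(m\Psi+\frac{t^2-\ell^2}t\Psi'\Big)=\int_{\partial K}H\Psi\ell\ge m\int_{\partial K}\Psi\ell .
\]
Substitute $\ell=q+\kappa$ and use $q\le\ell\le t$. This gives
\begin{equation}
\label{Eq:Mink}
\int_{\partial K}\Big(m(1-q)\Psi+\frac{t^2-q^2}t\Psi'\Big)\ge\int_{\partial K}\kappa\Big(m\Psi+\frac{\ell+q}t\Psi'\Big)\ge-2\int_{\partial K}\kappa|\Psi'| .
\end{equation}

We now choose $\Psi$. Put $\tau_3=R/2$, $s_i=s(\tau_i)$, and $\theta=(s_2-s_1)/(s_3-s_2)$; note that $\theta\lesssim1$. Let $G\ge0$ be the tent function that vanishes outside $[s_1,s_3]$ and has $G'=1$ on $(s_1,s_2]$ and $G'=-\theta$ on $(s_2,s_3]$. Elsewhere set $G'=0$. Define
\[
\xi(t):=t\sqrt{1-\tau(t)^2},\qquad\Psi(t):=\xi(t)^{-m}\,G\big(s(\tau(t))\big),
\]
with $\Psi=0$ for $\tau\ge\tau_3$. Direct computation gives
\[
a^2\xi^2=t^2-q^2,\qquad a^2\xi\xi'=t(1-q),\qquad\frac d{dt}s(\tau(t))=-\frac{c_n\,\xi^{m-2}q}{a\,t^m}.
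\]
Hence the integrand on the left of \eqref{Eq:Mink} equals
\[
\frac{a^2\xi^{2-m}}t\,(\xi^m\Psi)'=-c_na\,G'\,\frac q{t^n}.
\]
For $0\le\tau\le R/2$ we have $t\asymp\xi\asymp R$ and $q\asymp R^2$. Also $0\le1-q\le1-q(r)=a$, so $|\xi'|\lesssim1/a$. Since $G\lesssim R$ and $|G'|\lesssim1$, it follows that $|\Psi'|\lesssim1/(aR^m)$. So \eqref{Eq:Mink} yields
\[
\int_{\partial K}G'\frac q{t^n}\le\frac C{a^2R^m}\int_{\partial K}\kappa .
\]
Radial projection takes the measure with density $\ell\,t^{-n}$ on $\partial K$ to $n\omega_n\sigma$. Therefore
\[
n\omega_n\int_{\Sp}G'(s(p))\,d\sigma=\int_{\partial K}G'\frac{q+\kappa}{t^n}\le\frac{C'}{a^2R^n}\int_{\partial K}\kappa .
\]
By the definitions of $D$ and $\theta$, the integral on the left equals
\[
\sigma\{\tau_1<p\le\tau_2\}-\theta\,\sigma\{\tau_2<p\le\tau_3\}=D(\tau_1)-(1+\theta)D(\tau_2)+\theta D(\tau_3).
\]
Since $D(\tau_3)\ge0$ by Lemma~\ref{Lem:Sph}, the lemma follows.
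\end{proof}

\subsection{Choice of the lens}
Let $v_+$ be a direction in \eqref{Eq:Contact} of largest weight, so that $\alpha_+\ge1/(n+1)$. Taking the inner product of $\sum\alpha_iv_i=0$ with $v_+$, we find another direction $v_-$ with $-\alpha_-\ip{v_-}{v_+}\ge\alpha_+/n$. Thus
\[
\ip{v_+}{v_-}<0,\qquad\alpha_\pm\ge1/N,\qquad\text{where }N:=n(n+1).
\]
Rotate $K$ so that $v_+=e_n$, and take $L=L_r$. Write $x'$ for the projection of $x$ to $e_n^\perp$. We measure the deviation of $K$ from $L$ by
\[
\gamma:=|v_++v_-|,\qquad\beta:=\max\{p(u):u\in\Sp\cap e_n^\perp\},\qquad\beta_0:=\min\{\beta,R\}.
\]
Since $\ip{v_+}{v_-}<0$, we have $\gamma\le\sqrt2|v_-'|$. By \eqref{Eq:Member},
\begin{equation}
\label{Eq:w}
|w'|\le\beta+k(\beta)(1-|w|^2)\qquad\text{for all }w\in W .
\end{equation}
In particular, $\gamma\le\sqrt2\beta$. For $w\in W$ and $u\in\Sp$ we have $\ip uw\le|u_n|+|w'|$. So \eqref{Eq:Contact}, \eqref{Eq:Member}, and \eqref{Eq:w} give
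\begin{equation}
\label{Eq:p}
|u_n|-\gamma\le p(u)\le|u_n|+\beta .
\end{equation}
By \eqref{Eq:t}, the radial functions of $K$ and $L$ differ by at most $\sqrt2a\beta$. Together with \eqref{Eq:Trivial}, this shows that
\begin{equation}
\label{Eq:dbeta}
Rd=\dH(K,L)\le\sqrt2\,a\beta_0 .
\end{equation}

It remains to bound $D$ from below in terms of $\gamma$ and $\beta$.

\begin{lemma}
\label{Lem:Tilt}
There is $c_1=c_1(n)\in(0,1/2)$ such that $D(\tau)\gtrsim\tau$ for $0<\tau\le c_1\gamma$.
\end{lemma}

\begin{proof}
If $p(u)\le\tau$, then $\ip u{v_i}\le\tau$ for all $i$. Since $\sum\alpha_i\ip u{v_i}=0$, it follows that $|\ip u{v_\pm}|\le N\tau$. Put $v=v_-'/|v_-'|$. Then
\[
|u_n|\le N\tau,\qquad|\ip uv|\le\frac{2N\tau}{|v_-'|}\le\frac{3N\tau}\gamma .
\]
The vectors $e_n$ and $v$ are orthonormal. For small $c_1$, the set of such $u$ therefore has measure $\lesssim\tau^2/\gamma\le c_1\tau$ (it is empty if $n=2$). Decreasing $c_1$ if necessary, we get $\sigma\{p\le\tau\}\le s(\tau)/2$.
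\end{proof}

\begin{lemma}
\label{Lem:Cut}
Put $\Theta=\min\{1,\beta/(aR)\}^{(n-2)/2}$. There are $c_2,C_2>0$ depending only on $n$ such that
\[
D(\tau)\ge c_2\,\tau\,\Theta-C_2\gamma\qquad\text{for }0<\tau\le\beta_0/8 .
\]
\end{lemma}

\begin{proof}
Choose a unit vector $u_0\perp e_n$ with $p(u_0)=\beta$, and let $\B-aw$ be a supporting ball of $K$ at $t(\beta)u_0$. With $A=1-|w|^2\in[0,1]$, we have $\ip{u_0}w=\beta+k(\beta)A$. By \eqref{Eq:w}, this forces $w'=(\beta+k(\beta)A)u_0$. So by \eqref{Eq:Member}, a unit vector $v\perp e_n$ satisfies $p(v)\ge\beta/2$ whenever
\begin{equation}
\label{Eq:Cap}
1-\ip v{u_0}\le\frac{\beta/2+(k(\beta)-k(\beta/2))A}{\beta+k(\beta)A}.
\end{equation}
The formula for $k$ gives
\[
k(\beta)-k(\beta/2)\ge\frac{a^2\beta}{4R^2},\qquad k(\beta)\le\frac a{2R}+\frac{a^2\beta}{R^2}.
\]
Put $P=1+a^2A/(2R^2)$. Since $2R^2+a^2\ge1$, we have $P\ge A/(2R^2)$. The numerator in \eqref{Eq:Cap} is thus at least $\beta P/2$, and the denominator is at most $(2\beta+aR)P$. Hence $p\ge\beta/2$ on the cap
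\[
\mathcal A=\Big\{v\in\Sp\cap e_n^\perp:\ 1-\ip v{u_0}\le\frac\beta{4\beta+2aR}\Big\}.
\]
The normalized measure of $\mathcal A$ in $\Sp\cap e_n^\perp$ is $\gtrsim\Theta$. For $n=2$ it equals $1/2$.

Let $S=\{u\in\Sp:|u_n|\le\tau,\ u'/|u'|\in\mathcal A\}$, so that $\sigma(S)\gtrsim\tau\Theta$. Each $u\in S$ is within distance $\sqrt2\tau<\beta/4$ of $\mathcal A$. As $p$ is $1$-Lipschitz, $p(u)>\beta/4>\tau$. By \eqref{Eq:p},
\[
\{p\le\tau\}\subset\{|u_n|\le\tau+\gamma\}\sm S .
\]
Since $\tau\le1/8$, we have $s(\tau+\gamma)-s(\tau)\lesssim\gamma$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Key}}
By \eqref{Eq:Hyp}, there is $\tau_2\in[R/8,R/4]$ with $D(\tau_2)\le8\delta R/a^2$. Lemma~\ref{Lem:Concave} and the first inequality in \eqref{Eq:Hyp} give (i).

Apply Lemma~\ref{Lem:Tilt} at $\tau=\min\{c_1\gamma,R/8\}$ and use (i). We obtain
\begin{equation}
\label{Eq:gamma}
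\min\{\gamma,R\}\lesssim\frac{\delta R}{a^2}.
\end{equation}
If $\gamma\ge R$, this means $a^2\lesssim\delta$, and then (ii) and (iv) follow from \eqref{Eq:Trivial}. In proving these two parts we may therefore assume that $\gamma\lesssim\delta R/a^2$.

Lemma~\ref{Lem:Cut} at $\tau=\beta_0/8$ and part (i) now give $\beta_0\Theta\lesssim\delta R/a^2$. By \eqref{Eq:dbeta},
\[
\beta_0\gtrsim\frac{Rd}a,\qquad\Theta\gtrsim\min\Big\{1,\frac d{a^2}\Big\}^{\frac{n-2}2}.
\]
This proves (ii).

For (iv), let $tu\in K\sm L$ with $u\in\Sp$. Then $r<t\le R$ and $\ip u{v_\pm}\le\tau(t)<|u_n|$. So $u$ lies in the cap $\{\ip u{-e_n}>\tau(t)\}$, but not in the congruent cap centered at $v_-$. The centers of these caps are at distance $\gamma$, so the set of such $u$ has measure $\lesssim\gamma$. Hence
\[
|K\sm L|\lesssim\gamma(R^n-r^n)\lesssim\gamma\,aR^n\lesssim\frac{\delta R^{n+1}}a .
\]

Finally, let $d\ge a^2$, with no restriction on $\gamma$. Then $\Theta\gtrsim1$ by \eqref{Eq:dbeta}. Let $c_3=c_3(n)>0$ be small. If $\gamma\le c_3\beta_0$, then Lemma~\ref{Lem:Cut} gives $D\gtrsim\beta_0$ on $[\beta_0/16,\beta_0/8]$. Otherwise Lemma~\ref{Lem:Tilt} gives $D(\tau)\gtrsim\tau$ for $0<\tau\le\min\{c_1c_3,1/8\}\beta_0$. In both cases
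\[
\int_0^{R/8}D\gtrsim\beta_0^2\gtrsim(Rd/a)^2,
\]
which is (iii). \qed

\end{document}
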